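\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}

\title[Tautness of $F$-regular surface singularities]{A Short Proof of the Tautness of Two-dimensional $F$-regular Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A normal surface singularity is taut if the weighted dual graph of its minimal log resolution determines its completed local ring.
Y.~Tanaka proved that $F$-regular surface singularities are taut by a long computation of the tangent cohomology of plumbing schemes.
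We give a short proof without deformation theory.
It identifies the completed local ring with an explicit subring of $k[[T_1,T_2,T_3]]/(T_1^{d_1}+T_2^{d_2}+T_3^{d_3})$, and it treats chains and star-shaped graphs together.
It also covers the $F$-pure rational singularities of types $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p\ge 0$.
By a two-dimensional normal singularity $(X,x)$ we mean the spectrum $X$ of the local ring of a normal surface over $k$ at a closed point $x$.
Two singularities are called isomorphic when their completed local rings are isomorphic $k$-algebras.
We write $\pi\colon Y\to X$ for the minimal log resolution and $E$ for its reduced exceptional divisor.

\begin{defn}
The \textit{weighted dual graph} $\Gamma_{X,x}$ has one vertex for each component of $E$ and one edge for each point where two components meet.
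A vertex carries the genus and the self-intersection number of its component.
\end{defn}

\begin{defn}
We call $(X,x)$ \textit{taut} if it is isomorphic to every two-dimensional normal singularity $(X',x')$ over $k$ with $\Gamma_{X',x'}\cong\Gamma_{X,x}$.
\end{defn}

Over $\mathbb{C}$, quotient singularities are taut by Brieskorn \cite[Satz 2.10]{Bri}, and all taut singularities were determined by Laufer \cite{Lau}.
Park and Shin \cite{PS} recently recovered Laufer's list from the cohomology of logarithmic vector fields.
In positive characteristic even a rational double point can fail to be taut \cite{Art3}.
Chains of rational curves remain taut by Lee and Nakayama \cite[Section 2]{LN}, and Sch\"uller \cite{Sch} showed that a graph which is taut over $\mathbb{C}$ is taut for all but finitely many $p$.

In characteristic $p>0$ the role of quotient singularities is played by $F$-regular singularities.
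The purpose of this paper is to give a short proof of the following theorem.

\begin{thm}[Tanaka \cite{Tan}]\label{main}
If $p>0$, then all two-dimensional $F$-regular singularities over $k$ are taut.
\end{thm}

The only earlier proof known to us is Tanaka's.
It quotes \cite{LN} for chains.
For the other graphs it applies Sch\"uller's criterion, which asks for the vanishing of $H^1$ of the tangent sheaf of a nonreduced plumbing scheme, and it verifies this vanishing by a \v{C}ech computation for each type of graph.
Liedtke, Martin and Matsumoto identify $F$-regular surface singularities with linearly reductive quotient singularities, but they obtain the tautness of these quotients from Tanaka's theorem \cite[Remark 11.7]{LMM}.

Like Tanaka, we start from Hara's list of graphs.
We then compute the completed local ring directly.
We attach three transversal curves to the ends of $E$ and take roots $t_1,t_2,t_3$ of functions defining multiples of them.
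Restriction to the central curve shows that every function is a power series in the $t_i$, and that
\[
t_1^{d_1}+t_2^{d_2}+t_3^{d_3}+(\text{terms of higher weight})=0,
\]
where $d_1,d_2,d_3$ are the determinants of the branches.
A change of variables removes the higher terms, and what remains depends only on the graph.
Besides Hara's list, we quote only two basic facts on rational singularities (Proposition \ref{rat}).
The dependence on the type of the graph is confined to a few lines in Section 4.

The ingredients come from complex singularity theory.
Neumann \cite{Neu} described the universal abelian covers of quasihomogeneous singularities with rational homology sphere link by Brieskorn equations.
Roots of functions attached to the ends of the graph were used by Okuma \cite{Oku} and by Neumann and Wahl \cite{NW}.
The closest result is \cite[Theorem 5.1]{Oku}, which gives equations, up to higher terms, for the universal abelian cover of a complex rational singularity.
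Lemmas \ref{dual}--\ref{relation} adapt Okuma's method of monomial cycles to three branches in arbitrary characteristic, with a grading in place of the covering group.
The removal of higher terms is Arnold's argument for semiquasihomogeneous functions \cite{Arn}; see \cite{BGM} for positive characteristic.
We prove all of these steps in the form in which we need them.

In Section 5 we apply the same argument to some $F$-pure rational singularities.

\section{$F$-regular singularities and their graphs}

\begin{defn}
Let $p>0$ and $X=\Spec A$.
Write $F^e_*A$ for $A$ regarded as an $A$-module through the $e$-th power of the Frobenius map.
The singularity $(X,x)$ is \textit{$F$-regular} if for each nonzero $c\in A$ there are $e>0$ and an $A$-linear map $F^e_*A\to A$ taking $c$ to $1$.
It is \textit{$F$-pure} if this holds for $c=1$.
\end{defn}

\begin{defn}
A tree is a \textit{chain} if no vertex has valency $\ge3$, and it is \textit{star-shaped} if exactly one vertex, the \textit{center}, has valency $\ge 3$.
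Deleting the center leaves a union of chains, the \textit{branches}.
For the $i$-th branch let $d_i$ be the determinant of the negative of its intersection matrix.
The list $(d_1,d_2,\dots)$, in increasing order, is the \textit{type} of the graph.
\end{defn}

We use $F$-regularity only through the following half of Hara's classification.

\begin{prop}[{\cite[Theorem (1.1)]{Har}}]\label{hara}
Let $(X,x)$ be $F$-regular and not regular.
Then it is a rational singularity, and one of the following holds:
\begin{enumerate}
\item $\Gamma_{X,x}$ is a chain;
\item $\Gamma_{X,x}$ is star-shaped of type $(2,2,d)$ with $d\ge2$, and $p\ne2$;
\item $\Gamma_{X,x}$ is star-shaped of type $(2,3,d)$ with $d\in\{3,4,5\}$, and $p\nmid 6d$.
\end{enumerate}
\end{prop}

Recall that $(X,x)$ is rational if $H^1(Y,\OO_Y)=0$.
A divisor on $Y$ is called \textit{numerically trivial} if it has degree zero on every component of $E$.

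\begin{prop}\label{rat}
\leavevmode
\begin{enumerate}
\item \textup{(Artin \cite[Theorem 1.7]{Art1}, \cite[Proposition 1]{Art2})}
$(X,x)$ is rational if and only if $p_a(Z)\le0$ for every divisor $Z>0$ supported on $E$.
In particular, rationality depends only on $\Gamma_{X,x}$, and it forces each component of $E$ to be $\mathbb{P}^1_k$.
\item \textup{(Lipman \cite[Theorem (12.1)]{Lip})}
On a resolution of the spectrum of a two-dimensional normal local ring with a rational singularity, every numerically trivial divisor is principal.
\end{enumerate}
\end{prop}

\section{A tautness criterion}

In this section $p$ is arbitrary, and $(X,x)$ is a rational singularity whose graph $\Gamma$ is either a nonempty chain or star-shaped with three branches.
Let $(R,\mm)$ be the completed local ring, which is a normal domain, and let $K$ be its fraction field.
We replace $X$ by $\Spec R$ and $Y$ by its base change.
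This affects neither the graph nor rationality.

Let $E_0$ be the central curve, and let $E_{i1},\dots,E_{il_i}$ be the curves of the $i$-th branch, numbered from the center outwards.
If $\Gamma$ is a chain, we take one of its ends as $E_0$ and the rest as the third branch, so that $l_1=l_2=0$.
An empty branch has $d_i=1$.
Put $E_{i0}=E_0$, and $b_{ij}=-E_{ij}^2$ for $1\le j\le l_i$.
Minimality of the resolution gives $b_{ij}\ge2$.
We write $\N=\Z_{\ge0}$, and $e_1,e_2,e_3$ for the standard basis of $\Z^3$.

\subsection{Constructing a ring $R_\Gamma$ from $\Gamma$}

Choose three distinct smooth points $Q_i$ of $E$ with $Q_i\in E_{il_i}$, and prime divisors $C_i\subset Y$ meeting $E$ transversally at $Q_i$.
Each $C_i$ is integral and finite over the complete ring $R$, hence local, so it meets $E$ nowhere else.
Put $E_{i,l_i+1}=C_i$.
Then $P_i=E_0\cap E_{i1}$ $(i=1,2,3)$ are three distinct points of $E_0\cong\mathbb{P}^1_k$.

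A \textit{boundary divisor} is a divisor with integer coefficients supported on $B=E\cup C_1\cup C_2\cup C_3$.
Let $M\subset\Z^3$ be the group of those $m$ for which there is a numerically trivial boundary divisor
\[
D_m=m_1C_1+m_2C_2+m_3C_3+(\text{a divisor supported on }E).
\]
The intersection matrix of $E$ is negative definite, so $D_m$ is unique and additive in $m$, and $G=\Z^3/M$ is finite.
The subgroup $M$ is defined by intersection numbers, so it depends only on the labeled graph $\Gamma$.

\begin{lem}\label{dual}
For $0\le j\le l_i$ there is an effective divisor $F_{ij}$, supported on $E_{i,j+1}\cup\dots\cup E_{i,l_i+1}$, which has degree $1$ on $E_{ij}$ and degree $0$ on all other components of $E$.
In $F_i:=F_{i0}$ the coefficient of $E_{i1}$ is $1$ and that of $C_i$ is $d_i$.
\end{lem}

\begin{proof}
Put $F_{ij}=\sum_{r=j+1}^{l_i+1}c_rE_{ir}$, where
\[
c_j=0,\qquad c_{j+1}=1,\qquad c_{r+1}=b_{ir}c_r-c_{r-1}\quad(j<r\le l_i).
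\]
These equations give the required degrees, and the $c_r$ increase because $b_{ir}\ge2$.
For $j=0$ they are the usual recursion for tridiagonal determinants, so $c_{l_i+1}=d_i$.
\end{proof}

Thus $F_i|_{E_0}=P_i$, while $F_{ij}$ is disjoint from $E_0$ for $j\ge1$.
Moreover $F_i-F_3$ is numerically trivial, that is,
\begin{equation}\label{fibers}
d_ie_i-d_3e_3\in M\qquad\text{and}\qquad D_{d_ie_i-d_3e_3}=F_i-F_3 .
\end{equation}

\subsubsection*{The ring $R_\Gamma$}
Let $S=k[[T_1,T_2,T_3]]$.
The \textit{class} of a monomial $T^m$ is the image of $m$ in $G$, and its \textit{weight} is
\[
w(m)=\frac{m_1}{d_1}+\frac{m_2}{d_2}+\frac{m_3}{d_3}.
\]
The classes define a grading $S=\bigoplus_{\delta\in G}S_\delta$.
We set
\[
f_0=T_1^{d_1}+T_2^{d_2}+T_3^{d_3},\qquad R_\Gamma=S_0/(S_0\cap f_0S).
\]
The three monomials of $f_0$ have weight $1$, and by \eqref{fibers} they have a common class $\gamma$.
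The $k$-algebra $R_\Gamma$ depends only on the labeled graph.

\subsection{Constructing generators and a relation}

Since $M$ is free, Proposition \ref{rat}(2) gives a homomorphism $M\to K^\times$ which sends each $m$ to a function with divisor $D_m$.
Let $\overline K$ be an algebraic closure of $K$.
The group $\overline K^\times$ is divisible, so our homomorphism extends to $\Z^3\to\overline K^\times$.
In other words, there are $t_1,t_2,t_3\in\overline K^\times$ such that
\begin{equation}\label{roots}
t^m:=t_1^{m_1}t_2^{m_2}t_3^{m_3}\in K\quad\text{and}\quad\dv(t^m)=D_m\qquad\text{for all }m\in M.
\end{equation}
If $m\in M\cap\N^3$, then $t^m$ has no pole outside $E$, so $t^m\in R$ by normality.
If also $m\neq0$, then $t^m$ is not a unit.
In particular $t_i^N\in\mm$ for $N=|G|$.
This has two consequences.

First, $R'=R[t_1,t_2,t_3]\subset\overline K$ is finite over $R$, and every power series in the $t_i$ converges $\mm$-adically in $R'$.
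We obtain a homomorphism of $k$-algebras
\[
\varphi\colon S\to R',\qquad T_i\mapsto t_i .
\]
Every submodule of a finite $R$-module is $\mm$-adically closed, so $\varphi(S_0)\subset R$.

Second, let $v$ be the order of vanishing along $E_0$.
There is a constant $\lambda>0$ with
\begin{equation}\label{weight}
v(t^m)=\lambda\, w(m)\qquad(m\in M).
\end{equation}
Indeed, $v(t^m)$ and $w(m)$ are linear forms on the rank three lattice $M$.
Both vanish at $d_1e_1-d_3e_3$ and $d_2e_2-d_3e_3$ by \eqref{fibers}, and both are positive at $Ne_1$.

For a boundary divisor $A$, consider the finite $R$-module
\[
L(A)=H^0(Y,\OO_Y(-A))=\{g\in K^\times:\dv(g)\ge A\}\cup\{0\}.
\]

\begin{lem}\label{expand}
Every $g\in L(A)$ is the sum of a series $\sum c_mt^m$ with $c_m\in k$, taken over the $m\in M$ with $D_m\ge A$.
\end{lem}

If $a\in\Z^3$ is the vector of coefficients of $C_1,C_2,C_3$ in $A$, then these exponents lie in $a+\N^3$.
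So any such series is $t^a$ times a power series in the $t_i$, and it converges in $t^aR'$.

\begin{proof}
Let $g\ne0$.
Write $\dv(g)=A'+H$, where $A'\ge A$ is a boundary divisor and $H\ge0$ has no component in $B$.
Then $H$ has nonnegative degree on each component of $E$.
Put $n=H\cdot E_0$.
By Lemma \ref{dual}, the boundary divisors
\[
A'+sF_1+(n-s)F_2+\sum_{i=1}^3\sum_{j=1}^{l_i}(H\cdot E_{ij})F_{ij}\qquad(0\le s\le n)
\]
have the same degrees as $A'+H$, so they are numerically trivial.
By \eqref{roots} they are the divisors of monomials $g_s=t^{m(s)}$ with $m(s)\in M$.
We have $g_s\in L(A')\subset L(A)$ and $v(g_s)=v(g)$.

Regard $g$ and the $g_s$ as sections of $\OO_Y(-A')$, and restrict them to $E_0\cong\mathbb{P}^1_k$, where this line bundle has degree $n$.
The restriction of $g_s$ has zero divisor $sP_1+(n-s)P_2$.
Hence these $n+1$ restrictions form a basis of $H^0(\mathbb{P}^1_k,\OO(n))$, and some $k$-linear combination $q_1$ of the $g_s$ satisfies $v(g-q_1)>v(g)$.

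Repeat this with $g-q_1\in L(A)$ to get $q_2$, and so on, stopping if the remainder is zero.
The order $v$ rises at each step, so no monomial is used twice, and $q=q_1+q_2+\cdots$ is a series of the required form.
For each $r\ge0$ the remainders eventually lie in $L(A+rE_0)$, which is closed in the finite $R$-module $L(A)+t^aR'$.
Therefore $g-q\in\bigcap_rL(A+rE_0)=0$.
\end{proof}

\begin{lem}\label{relation}
After multiplying the $t_i$ by suitable nonzero constants, we have $\varphi(S_0)=R$, and $\ker\varphi$ contains an element $f\in S_\gamma$ of the form
\[
f=f_0+(\text{terms of weight}>1).
\]
\end{lem}

\begin{proof}
By \eqref{fibers}, the function $t_i^{d_i}/t_3^{d_3}$ is a section of $\OO_Y(F_3)$ with zero divisor $F_i$.
On $E_0$ we get three sections of $\OO(1)$ whose zeros $P_1,P_2,P_3$ are distinct.
They satisfy a linear relation with three nonzero coefficients.
Rescaling the $t_i$ preserves \eqref{roots}, and since $k$ is algebraically closed we can make these coefficients equal.
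Then
\[
(t_1^{d_1}+t_2^{d_2}+t_3^{d_3})/t_3^{d_3}\in L(E_0-F_3).
\]
Lemma \ref{expand} expands this function as $\sum c_mt^m$ with $m\in M$ and $D_m\ge E_0-F_3$.
For these $m$ we have $m+d_3e_3\in\N^3$, and $w(m)>0$ by \eqref{weight}.
So we can take $f=f_0-\sum c_mT^{m+d_3e_3}$.
Finally, Lemma \ref{expand} with $A=0$ gives $\varphi(S_0)=R$.
\end{proof}

\subsection{The criterion}

Write $\partial_i=\partial/\partial T_i$, and let $J=(f_0,\partial_1f_0,\partial_2f_0,\partial_3f_0)\subset S$.

\begin{prop}\label{criterion}
Suppose that
\begin{equation}\tag{$*$}
\text{every monomial of weight}>1\text{ belongs to }J.
\end{equation}
Then $R\cong R_\Gamma$, and $(X,x)$ is taut.
\end{prop}

\begin{proof}
Take $\varphi$ and $f$ as in Lemma \ref{relation}.
We first solve the equation
\begin{equation}\label{normal}
uf=f_0(y_1,y_2,y_3),
\end{equation}
where $u=1+(\text{terms of positive weight})$ has class $0$, and $y_i=T_i+(\text{terms of higher weight})$ has the class of $T_i$.

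Start with $u=1$ and $y_i=T_i$.
For any $u$ and $y_i$ of the stated form, the error $uf-f_0(y)$ has class $\gamma$, and all its terms have weight $>1$.
If it is nonzero, let $\rho$ be its part of lowest weight, say $1+\varepsilon$.
By $(*)$,
\[
\rho=h_0f_0+\sum_{i=1}^3h_i\,\partial_if_0 .
\]
The generators of $J$ are homogeneous for both weight and class.
So we may assume that $h_0$ has weight $\varepsilon$ and class $0$, and that $h_i$ has weight $1/d_i+\varepsilon$ and the class of $T_i$.
Modulo terms of weight $>1+\varepsilon$ we have
\[
(u-h_0)f\equiv uf-h_0f_0,\qquad (y_i+h_i)^{d_i}\equiv y_i^{d_i}+h_i\,\partial_if_0 .
\]
Thus replacing $u$ by $u-h_0$ and $y_i$ by $y_i+h_i$ raises the lowest weight of the error.
All weights lie in $(d_1d_2d_3)^{-1}\Z$, so the process converges to a solution of \eqref{normal}.

The substitution $\sigma\colon T_i\mapsto y_i$ induces the identity on the graded ring of the weight filtration, so it is an automorphism of $S$.
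It preserves classes, so $\sigma(S_0)=S_0$.
Hence $\varphi\circ\sigma$ maps $S_0$ onto $R$, and it sends $f_0$ to $\varphi(uf)=0$.
It therefore induces a surjection $R_\Gamma\to R$.

The series $f_0$ is irreducible.
Indeed, a factorization $f_0=gh$ into nonunits would put $J$ inside the ideal $(g,h)$ of height at most two, whereas $J$ contains a power of each $T_i$ by $(*)$.
So $S/f_0S$ is a two-dimensional domain.
It is finite over its subring $R_\Gamma$, because $k[[T_1^N,T_2^N,T_3^N]]\subset S_0$.
Hence $R_\Gamma$ is a two-dimensional domain as well, and its surjection onto the two-dimensional ring $R$ is an isomorphism.

Finally, a singularity $(X',x')$ with $\Gamma_{X',x'}\cong\Gamma$ is rational by Proposition \ref{rat}(1).
Label its graph by means of this isomorphism.
What we have just proved shows that its completed local ring is also isomorphic to $R_\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{main}}

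The graph is empty exactly when the point is regular, and then the completed local ring is $k[[T_1,T_2]]$.
By Proposition \ref{criterion}, it remains to check $(*)$ for the graphs in Proposition \ref{hara}.

\subsection{Chains}
Here $d_1=1$, so $\partial_1f_0=1$ and $J=S$.

\subsection{Star-shaped graphs}
For type $(2,2,d)$ we have $p\ne2$, so $J$ contains $T_1$ and $T_2$.
It then contains $T_3^d=f_0-T_1^2-T_2^2$, whether or not $p$ divides $d$.
A monomial outside $J$ is therefore of the form $T_3^j$ with $j<d$, and has weight $<1$.

For the remaining types we have $p\nmid d_1d_2d_3$ and $\sum_i1/d_i\ge1$.
So $J$ contains each $T_i^{d_i-1}$, and a monomial outside $J$ has weight at most
\begin{equation}\label{bound}
\sum_{i=1}^3\frac{d_i-2}{d_i}=3-2\sum_{i=1}^3\frac1{d_i}\le1 .
\end{equation}
This proves $(*)$, and with it Theorem \ref{main}. \qed

\subsection{Remarks on the characteristic}
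The value of $p$ enters only through $(*)$.
The order of $G$ may be divisible by $p$, and the $t_i$ may be inseparable over $K$.
This causes no difficulty, since we use neither a Galois action on $R'$ nor its normality.

Condition $(*)$ cannot simply be dropped.
For the graph $E_8$ we have $M=\Z^3$ and $R_\Gamma=S/(T_1^2+T_2^3+T_3^5)$.
If $p=5$, then $J=(T_1,T_2^2,T_3^5)$, and the only monomial violating $(*)$ is $T_2T_3^4$.
Adding it to $f_0$ gives the second singularity with this graph in Artin's list \cite{Art3}.

\section{Some $F$-pure rational cases}

By \cite[Theorem (1.2)]{Har}, a rational singularity of type $(3,3,3)$ or $(2,3,6)$ is $F$-pure exactly when $p\equiv1\pmod 3$, and one of type $(2,4,4)$ exactly when $p\equiv1\pmod4$.
Tanaka \cite[Section 5.3]{Tan} treats these $F$-pure singularities by further cohomology computations.
Our criterion applies to them directly, and the congruences are not needed.

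\begin{thm}
Let $(X,x)$ be a rational singularity whose graph is star-shaped of type $(d_1,d_2,d_3)=(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
If $d_1d_2d_3\neq0$ in $k$, then $(X,x)$ is taut.
\end{thm}

\begin{proof}
We have $\sum_i1/d_i=1$, so \eqref{bound} gives $(*)$, and Proposition \ref{criterion} applies.
\end{proof}

\end{document}
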